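\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Colorings and partition function zeros:\\ A proof by two linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Liu, Sinclair and Srivastava
that the partition function of the anti-ferromagnetic Potts model has no zeros
near the interval $[0,1]$, uniformly over graphs of maximum degree $\Delta$,
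when $q\ge2\Delta$, or when the graph is triangle-free and
$q\ge\alpha\Delta+\beta(\alpha)$ with $\alpha>1.763\ldots$. Earlier proofs
control logarithms of ratios of complex partition functions, and must show along
the way that every pinned partition function is non-zero. We follow just two
real numbers for each size of subsystem, a maximum modulus and a Lipschitz
constant. They satisfy two linear inequalities, from which the theorem is
immediate. The argument never divides by a complex quantity, treats $0$ like
every other point of the interval, applies to list colorings, and gives a
zero-free region of explicit width $1/(20\Delta^3)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and related work}
In the theory of Yang and Lee~\cite{YL}, a phase transition is ruled out by
showing that the complex zeros of the partition function stay away from the
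physical parameter range, however large the system. This paper concerns the
anti-ferromagnetic Potts model. For a finite simple graph $G=(V,E)$ and a number
$q$ of colors, its partition function is the polynomial
\begin{equation}\label{eq:potts}
  Z_G(q;z):=\sum_{\sigma:V\to[q]}z^{m(\sigma)},
\end{equation}
where $m(\sigma)$ counts the edges whose endpoints get the same color under
$\sigma$. The physical range is $[0,1]$, and the value at $0$ is the number of
proper $q$-colorings.

The main theorem of Liu, Sinclair and Srivastava~\cite[Theorem~1.5]{LSS} gives a
zero-free neighborhood of this range for three classes of instances. Our purpose
is to give it a simple proof. Let $\alpha^\star=1.763\ldots$ be the positive
solution of $xe^{-1/x}=1$, or equivalently of $x\ln x=1$. For
$\alpha>\alpha^\star$ put
\begin{equation}\label{eq:beta}
  \beta(\alpha):=\max\Bigl\{\alpha,\ \frac{1}{\alpha\ln\alpha-1}\Bigr\}.
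\end{equation}

\begin{theorem}\label{thm:zeros}
  Let $\Delta\ge1$ be an integer and let $G$ be a graph of maximum degree at
  most $\Delta$. Suppose that one of the following holds:
  \begin{enumerate}
  \item[(a)] $q\ge2\Delta$;
  \item[(b)] $G$ is triangle-free and $q\ge\alpha\Delta+\beta(\alpha)$ for some
    $\alpha>\alpha^\star$;
  \item[(c)] $G$ is a tree and $q\ge\Delta+1$.
  \end{enumerate}
  Then $Z_G(q;z)\ne0$ for every $z\in\C$ within distance
  $\tau_\Delta:=1/(20\Delta^3)$ of $[0,1]$.
\end{theorem}

\begin{remark}
  As in~\cite{LSS}, cases (a) and (b) are proved for list colorings, with each
  list size depending only on the degree of its own vertex
  (Theorem~\ref{thm:lists}). Every constant $\beta$ allowed in~\cite{LSS} is at
  least our $\beta(\alpha)$. The width obtained there is of order $\Delta^{-16}$
  for colorings, and is exponentially small in $\Delta$ for general lists.
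\end{remark}

Before~\cite{LSS}, zero-freeness near $[0,1]$ was known for $q\ge7.964\Delta$ by
work of Sokal~\cite{Sokal}, and then for $q\ge e\Delta+1$ by work of Bencs,
Davies, Patel and Regts~\cite{BDPR}. Since then, Bencs, Berrekkal and
Regts~\cite{BBR} have given a shorter proof of case~(a), with width of order
$\Delta^{-4}$, and have refined it to reach $q\ge1.998\Delta$. Yin and
Zhang~\cite{YZ} use the same recursion to get a width independent of $\Delta$
when $q\ge(2+\delta)\Delta$, away from the endpoint~$1$. Shao and Shi~\cite{SS}
show that coupling independence implies zero-freeness, and deduce the result for
$q\ge11\Delta/6$. We do not improve the number of colors, and we do not revisit
the results of~\cite{LSS} on two-spin systems.

\subsection{Algorithmic implications}
Much of the interest in Theorem~\ref{thm:zeros} comes from the following result
of Barvinok~\cite[Section~2.2]{Barvinok} and Patel and Regts~\cite{PR}; see
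\cite{BDPR} or \cite[Section~3.3]{LSS} for its specialization to the Potts
model. Fix $q$, $\Delta$, $\tau>0$ and $w\in[0,1]$. Then there is a
deterministic algorithm that, given $\varepsilon\in(0,1)$ and an $n$-vertex
graph $G$ of maximum degree at most $\Delta$ for which $Z_G(q;\cdot)$ has no
zero within distance $\tau$ of $[0,1]$, computes $Z_G(q;w)$ to within a factor
$1\pm\varepsilon$ in time polynomial in $n/\varepsilon$. Such an algorithm is
called an FPTAS. We therefore recover the counting results of~\cite{LSS}.

\begin{corollary}
  Fix $q$, $\Delta$ and $w\in[0,1]$. There is an FPTAS for $Z_G(q;w)$, and in
  particular for the number of proper $q$-colorings, on the graphs covered by
  Theorem~\ref{thm:zeros}.
\end{corollary}

This corollary is the only statement in the paper that relies on an outside
result.

\subsection{Technical overview}
Fix $w\in[0,1]$ and a nearby $z\in\C$. To a set $S$ of vertices with a boundary
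condition $\xi$ we attach the number $r_S(\xi)$, its partition function at $z$
divided by its partition function at $w$. The denominator is a positive real, so
$r_S(\xi)$ is always defined. If we sum over the color of one vertex $v\in S$,
then up to a small error $r_S(\xi)$ becomes an average of values of $r_{S-v}$.
The weights in this average are the true marginal probabilities of $v$ at $w$.

Let $A_k$ be the largest modulus of $r_S(\xi)$ over all sets of size $k$. Let
$B_k$ be the largest change in $r_S(\xi)$ caused by recoloring one boundary
edge. An average of numbers close to a large number is large, so $A_k$ cannot
fall much below $A_{k-1}$. Averages with nearly equal weights are nearly equal,
so $B_k$ contracts, up to the error term. These two observations give
\[
  A_k\ge(1-2\tau_\Delta)A_{k-1}-\Delta B_{k-1},\qquad
  B_k\le\Bigl(1-\frac1\Delta\Bigr)B_{k-1}+4\tau_\Delta A_{k-1},
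\]
and it follows that $A_k-2\Delta^2B_k$ stays positive. A lower bound on a maximum
says only that \emph{some} subsystem of each size has a non-zero partition
function. That is enough, because the only subsystem of size $\abs V$ is $G$
itself.

\subsubsection{Comparison with earlier proofs}
The proofs in~\cite{LSS,BBR,SS} show inductively that all pinned partition
functions are non-zero, and that the logarithms of their ratios stay close to
their values at $w$. The recurrence for these logarithms is non-linear, and
controlling it takes much of the work. In~\cite{LSS} this is done with a special
mean value theorem, separate bounds on real and imaginary parts, and two
inductions, one near $0$ and one away from it. In~\cite{BBR} it is done with a
gradient computation, lower as well as upper bounds on marginals, and continuity
estimates for the recurrence and its gradient. In~\cite{SS} it is done with a
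stability lemma for logarithms of complex averages and a separate estimate
at~$0$. None of these steps is needed here. We measure all differences against
the single number $A_k$, so the recurrence stays linear and we never need to
know that an individual pinned partition function is non-zero. To our knowledge
this way of closing the induction is new.

The other ingredients are borrowed. The plan of comparing $z$ with a real point
$w$, and the role of an upper bound on marginals (``niceness''), come
from~\cite{LSS}. Writing a quotient of partition functions at $z$ and $w$ as an
average under a real distribution, and comparing two such averages by a
coupling, is the approach of~\cite{SS}. Boundary conditions on edges and the
one-vertex coupling step go back to Goldberg, Martin and Paterson~\cite{GMP}.
The marginal bound for triangle-free graphs is the calculation of Gamarnik, Katz
and Misra~\cite{GKM} (see also~\cite{GMP}), as adapted to the Potts model
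in~\cite{LSS}; we prove it in full. Finally, pairing a sup norm with a
contracting Lipschitz seminorm is reminiscent of the Doeblin--Fortet
inequality~\cite{DF}.

\section{Preliminaries}\label{sec:prelim}

Fix a graph $G=(V,E)$ with $n$ vertices and maximum degree at most $\Delta$, and
a list $L(v)\subseteq[q]$ at each vertex. A \emph{coloring} of $S\subseteq V$
gives each $v\in S$ a color from $L(v)$; it need not be proper. We write
$Z_G(z)$ for the sum \eqref{eq:potts} taken over colorings of $V$. Degrees always
refer to $G$, we abbreviate $S\setminus\{v\}$ to $S-v$, and $0^0=1$.

\begin{definition}[\textbf{Boundary conditions}]
  For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one
  endpoint in $S$. A \emph{boundary condition} on $S$ is any map
  $\xi:\partial S\to[q]$. Under a coloring of $S$, an edge inside $S$ is
  \emph{monochromatic} if its endpoints have the same color, and an edge
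  $e\in\partial S$ is \emph{monochromatic} if its endpoint in $S$ has color
  $\xi(e)$. We set
  \[
    Z_S^\xi(z):=\sum_{\sigma\text{ a coloring of }S}
    z^{\text{number of monochromatic edges}}.
  \]
\end{definition}

The sets $\emptyset$ and $V$ have only the empty boundary condition, and their
partition functions are $1$ and $Z_G(z)$ respectively.

Let $v\in S$ and $c\in L(v)$. Write $b_c$ for the number of edges of
$\partial S$ at $v$ to which $\xi$ gives color $c$. Write $\xi_c$ for the
boundary condition on $S-v$ that gives color $c$ to the edges from $v$ to $S-v$
and agrees with $\xi$ on all other edges. (The vertex $v$ will always be clear
from the context.) Sorting colorings by the color of $v$ gives the recurrence
\begin{equation}\label{eq:rec}
  Z_S^\xi(z)=\sum_{c\in L(v)}z^{b_c}\,Z_{S-v}^{\xi_c}(z).
\end{equation}

\section{Properties of the real-valued recurrence}\label{sec:real}

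In this section $w\in[0,1]$, and we assume one of the following conditions.

\begin{condition}\label{cond:general}
  $\abs{L(v)}\ge\max\{1,2\deg(v)\}$ for every $v$.
\end{condition}

\begin{condition}\label{cond:tf}
  $G$ is triangle-free and $\abs{L(v)}\ge\alpha\deg(v)+\beta$ for every $v$,
  where $\alpha>\alpha^\star$ and $\beta=\beta(\alpha)$.
\end{condition}

Let $s_v:=\abs{L(v)}-\deg(v)$. Since $\beta\ge\alpha>7/4$, either condition
implies
\begin{equation}\label{eq:slack}
  s_v\ge\max\bigl\{1,\tfrac34\deg(v)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:greedy}
  For all $S$, $\xi$, $v\in S$ and $c\in L(v)$ we have
  $Z_S^\xi(w)\ge s_v\,Z_{S-v}^{\xi_c}(w)$. In particular $Z_S^\xi(w)\ge1$ for
  all $S$ and $\xi$.
\end{lemma}

\begin{proof}
  Fix a coloring of $S-v$, and let $W$ be the weight it receives from the edges
  not incident to $v$. It contributes at most $W$ to $Z_{S-v}^{\xi_c}(w)$,
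  because $w\le1$. At least $s_v$ of its extensions to $v$ make no edge at $v$
  monochromatic, so its extensions contribute at least $s_vW$ to $Z_S^\xi(w)$.
  Summing over colorings gives the first claim. The second follows by induction
  on $\abs S$.
\end{proof}

The Gibbs distribution on colorings of $S$ is therefore well defined, even at
$w=0$. By \eqref{eq:rec}, it gives $v$ the color $c\in L(v)$ with probability
\begin{equation}\label{eq:marginal}
  p_c:=\frac{w^{b_c}\,Z_{S-v}^{\xi_c}(w)}{Z_S^\xi(w)}.
\end{equation}
We set $p_c:=0$ for $c\notin L(v)$. The next lemma is our form of niceness. We
prove it for each condition in turn.

\begin{lemma}\label{lem:nice}
  If $v\in S$ has $d$ neighbors in $S$ and at least one neighbor outside $S$,
  then $p_c\le1/(d+1)$ for every boundary condition and every color $c$.
\end{lemma}

\subsection{Analysis for Condition~\ref{cond:general}}
Lemma~\ref{lem:greedy} gives $p_c\le1/s_v$, and $s_v\ge\deg(v)\ge d+1$.\qed

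\subsection{Analysis for Condition~\ref{cond:tf}}
Let $u_1,\dots,u_d$ be the neighbors of $v$ in $S$. It is enough to prove the
bound conditioned on any coloring of $S\setminus\{v,u_1,\dots,u_d\}$ that has
positive probability. The $u_i$ are pairwise non-adjacent. Hence, for each $i$,
the edges at $u_i$ other than $u_iv$ give each color in $L(u_i)$ a fixed weight
in $[0,1]$, and at least $s_{u_i}+1\ge\beta+1$ colors get weight $1$. Normalize
these weights to a probability distribution $\pi_i$, extended by zero outside
$L(u_i)$. Then $\pi_i(c)\le1/(\beta+1)$ for all $c$. Summing over the colors of
the $u_i$, we find that the conditional probability that $v$ has color
$c\in L(v)$ is proportional to
\[
  y_c:=w^{b_c}\prod_{i=1}^d\bigl(1-(1-w)\pi_i(c)\bigr)\le1 .
\]
So it suffices to show that $\sum_cy_c\ge d+1$.

Let $\Gamma:=\{c\in L(v):b_c=0\}$ and $g:=\abs\Gamma$. Then
\[
  g\ge\abs{L(v)}-(\deg(v)-d)\ge\alpha d+\beta\ge\alpha(d+1).
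\]
By \eqref{eq:beta} we have $1+1/\beta\le\alpha\ln\alpha$. Thus for
$0\le t\le1/(\beta+1)$,
\[
  1-t\ge e^{-t/(1-t)}\ge e^{-(1+1/\beta)t}\ge\alpha^{-\alpha t}.
\]
Since each $\pi_i$ has total mass $1$, it follows that
\[
  \prod_{c\in\Gamma}y_c\ge\prod_{i=1}^d\prod_{c\in\Gamma}\bigl(1-\pi_i(c)\bigr)
  \ge\alpha^{-\alpha d}\ge\alpha^{-g}.
\]
The AM-GM inequality now gives $\sum_{c\in\Gamma}y_c\ge g/\alpha\ge d+1$.\qed

\section{Zero-free region around the interval $[0,1]$}\label{sec:complex}

We now prove the list version of cases (a) and (b), from which
Theorem~\ref{thm:zeros} is deduced at the end of the section.

\begin{theorem}\label{thm:lists}
  Suppose that Condition~\ref{cond:general} or Condition~\ref{cond:tf} holds. If
  $w\in[0,1]$ and $\abs{z-w}\le\tau:=1/(20\Delta^3)$, then
  \[
    \abs{Z_G(z)}\ge\Bigl(1-\frac1{2\Delta}\Bigr)^nZ_G(w)>0 .
  \]
\end{theorem}

Fix such $w$ and $z$, and put $r_S(\xi):=Z_S^\xi(z)/Z_S^\xi(w)$. For
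$0\le k\le n$ define
\[
  A_k:=\max\abs{r_S(\xi)},\qquad B_k:=\max\abs{r_S(\xi)-r_S(\xi')}.
\]
The maxima are over all sets $S$ of size $k$ and all boundary conditions
$\xi,\xi'$ on $S$ that differ on at most one edge. If two boundary conditions
differ on at most $j$ edges, then changing one edge at a time shows that their
values of $r_S$ differ by at most $jB_k$. Note also that
\[
  A_0=1,\qquad B_0=0,\qquad A_n=\abs{Z_G(z)}/Z_G(w).
\]

\begin{lemma}[\textbf{Averaging}]\label{lem:average}
  Let $\abs S=k$, let $v\in S$, and let $p$ be the marginal \eqref{eq:marginal}
  of $v$ under the boundary condition $\xi$. Then
  \[
    \Bigl|\,r_S(\xi)-\sum_{c\in L(v)}p_c\,r_{S-v}(\xi_c)\Bigr|\le2\tau A_{k-1}.
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:rec} and \eqref{eq:marginal}, the difference equals
  \[
    \sum_{c\in L(v)}\bigl(z^{b_c}-w^{b_c}\bigr)\cdot
    \frac{Z_{S-v}^{\xi_c}(w)}{Z_S^\xi(w)}\cdot r_{S-v}(\xi_c).
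  \]
  The first factor has modulus at most
  $b_c\tau(1+\tau)^\Delta\le\frac32\tau b_c$. The second is at most $1/s_v$ by
  Lemma~\ref{lem:greedy}, and the third has modulus at most $A_{k-1}$. Finally,
  $\sum_cb_c\le\deg(v)\le\frac43s_v$ by \eqref{eq:slack}.
\end{proof}

\begin{lemma}[\textbf{The two inequalities}]\label{lem:two}
  For $1\le k\le n$,
  \begin{align}
    A_k&\ge(1-2\tau)A_{k-1}-\Delta B_{k-1},\label{eq:A}\\
    B_k&\le(1-1/\Delta)B_{k-1}+4\tau A_{k-1}.\label{eq:B}
  \end{align}
\end{lemma}

\begin{proof}
  For \eqref{eq:A}, choose a set $T$ of size $k-1$ and a boundary condition
  $\eta$ on $T$ with $\abs{r_T(\eta)}=A_{k-1}$. Pick any $v\notin T$ and let
  $S:=T\cup\{v\}$. Let $\xi$ be a boundary condition on $S$ that agrees with
  $\eta$ on the edges not incident to $v$. Each $\xi_c$ differs from $\eta$ only
  on edges at $v$, so each $r_T(\xi_c)$ is within $\Delta B_{k-1}$ of
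  $r_T(\eta)$. The same is then true of their average. By
  Lemma~\ref{lem:average}, $r_S(\xi)$ is within $\Delta B_{k-1}+2\tau A_{k-1}$
  of $r_T(\eta)$, which gives \eqref{eq:A}.

  For \eqref{eq:B}, let $\abs S=k$ and let $\xi,\xi'$ differ on a single edge
  $e$. Let $v$ be the endpoint of $e$ in $S$, and let $d\le\Delta-1$ be the
  number of its neighbors in $S$. Use primes for the quantities defined from
  $\xi'$. Since $e\notin\partial(S-v)$, we have $\xi'_c=\xi_c$ for every $c$.

  We first compare the marginals $p$ and $p'$ of $v$. By symmetry we may assume
  that $Z_S^\xi(w)\ge Z_S^{\xi'}(w)$. For every color $c\in L(v)$ other than
  $a:=\xi'(e)$ we have $b_c\ge b'_c$, and so $p_c\le p'_c$ by
  \eqref{eq:marginal}. By Lemma~\ref{lem:nice}, the total variation distance
  therefore satisfies
  \[
    \dtv(p,p')=\sum_c\max\{p_c-p'_c,0\}\le p_a\le\frac1{d+1}.
  \]
  Hence there are random colors $X\sim p$ and $X'\sim p'$ with
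  $\Pr[X\ne X']\le1/(d+1)$. When $X\ne X'$, the boundary conditions $\xi_X$ and
  $\xi_{X'}$ differ on $d$ edges, so
  \[
    \bigl|\mathbb E\,r_{S-v}(\xi_X)-\mathbb E\,r_{S-v}(\xi_{X'})\bigr|
    \le\frac{d}{d+1}\,B_{k-1}\le\Bigl(1-\frac1\Delta\Bigr)B_{k-1}.
  \]
  By Lemma~\ref{lem:average}, the two expectations are within $2\tau A_{k-1}$ of
  $r_S(\xi)$ and $r_S(\xi')$ respectively. This gives \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
  Subtract $2\Delta^2$ times \eqref{eq:B} from \eqref{eq:A}. Since
  $(2+8\Delta^2)\tau\le1/(2\Delta)$, we get
  \begin{align*}
    A_k-2\Delta^2B_k
    &\ge\bigl(1-(2+8\Delta^2)\tau\bigr)A_{k-1}-(2\Delta^2-\Delta)B_{k-1}\\
    &\ge\Bigl(1-\frac1{2\Delta}\Bigr)\bigl(A_{k-1}-2\Delta^2B_{k-1}\bigr).
  \end{align*}
  As $A_0-2\Delta^2B_0=1$, it follows that
  $\abs{Z_G(z)}/Z_G(w)=A_n\ge(1-\frac1{2\Delta})^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
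  Take $L(v)=[q]$ for all $v$. In case (a) Condition~\ref{cond:general} holds,
  and in case (b) Condition~\ref{cond:tf} holds, so Theorem~\ref{thm:lists}
  applies. In case (c), removing leaves one at a time gives the standard formula
  $Z_G(q;z)=q(q-1+z)^{n-1}$. This can vanish only at $z=1-q\le-1$, which is
  outside the region.
\end{proof}

We close with two variants that follow from the same proof.

\begin{remark}[Pinned vertices]
  Under either condition, $Z_U^\zeta(z)\ne0$ on the same region for every
  $U\subseteq V$ and every boundary condition $\zeta$ on $U$. To see this,
  restrict the maxima defining $A_k$ and $B_k$ to sets $S\subseteq U$ and to
  boundary conditions that agree with $\zeta$ on $\partial S\cap\partial U$. In
  the proof of \eqref{eq:A}, choose $v$ in $U\setminus T$ and choose $\xi$ in
  this class. All other boundary conditions in the proof then lie in the class
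  as well, and the only pair $(S,\xi)$ with $\abs S=\abs U$ is $(U,\zeta)$.
\end{remark}

\begin{remark}[Other classes of instances]
  The list sizes entered this section only through \eqref{eq:slack} and
  Lemma~\ref{lem:nice}. Suppose we know just that $s_v\ge1$ for all $v$, and
  that the conclusion of Lemma~\ref{lem:nice} holds for all $w\in[0,1]$. Then
  Lemma~\ref{lem:average} holds with $2\Delta\tau$ in place of $2\tau$, and so
  Theorem~\ref{thm:lists} holds with $\tau=1/(20\Delta^4)$. This criterion is the
  analog in our setting of the admissibility condition of~\cite{LSS}.
\end{remark}

\end{document}
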